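\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newcommand{\cmp}{\operatorname{cmp}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of the Characterization of\\ Coarse Nash Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{NN} characterize the coarse Nash bargaining solutions by five axioms.
This note gives a short, self-contained proof of their theorem.
The improving set is read directly from the problems generated by the vector
$(1,\ldots,1)$ and one other point, and its closure under addition follows from
a single irrelevant expansion. The proof also shows that one of the two clauses
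of the efficiency axiom is redundant.
\end{abstract}

\section{Introduction}

Suppose that an arbitrator must recommend some of the utility vectors that a
group can attain. The solution of \citet{Nash} recommends those with the largest
product of utilities. An arbitrator who cannot compare every pair of outcomes
may prefer a more cautious rule: fix the proportional changes in utilities that
count as improvements, and recommend every outcome from which no improvement is
feasible. \citet{NN} formalize such rules as \textit{coarse Nash solutions}.
Their main theorem characterizes them by efficiency, scale invariance,
continuity, and two weakenings of the choice axiom of \citet{Arrow}.

Their proof, the only one I know of, has two layers. The first constructs a
revealed preference relation and shows that it is complete, monotone,
continuous, and quasi-transitive, and that it rationalizes the solution. The
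second brings in scale invariance, attaches a set to each outcome, shows that
these sets coincide, and transfers the properties of the relation to the common
set.

This note shows that one layer is enough if scale invariance is used at the
start. Let $D$ consist of the vectors $a$ such that $\one=(1,\ldots,1)$ is
rejected in the problem generated by $\one$ and $a$. Three of the axioms imply
that an outcome is rejected exactly when multiplying it by some element of $D$
gives a feasible outcome. The main remaining task is to show that $a,b\in D$
implies $ab\in D$, and this is now quick. If $ab$ is feasible, the single
multiplier $b$ rules out \emph{every} outcome below $a$. Adding these outcomes
is therefore an irrelevant expansion. Since $\one$ is rejected after this
expansion, it was rejected before.

Section~\ref{sec:setup} gives the model and the axioms. Section~\ref{sec:rat}
states the only lemma, and Section~\ref{sec:main} the theorem.
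Section~\ref{sec:lit} compares the argument with earlier work, and
Section~\ref{sec:con} closes with a comment on the domain. The Appendix contains
the whole proof, which relies on no cited result.

\section{The bargaining problem}\label{sec:setup}

The model is that of \citet{NN}. There are $n\ge 2$ players, and utility vectors
lie in $X=\mathbb{R}^n_{++}$. Write $x\ge y$ if $x_i\ge y_i$ for all $i$, and
$x\gg y$ if $x_i>y_i$ for all $i$. Products, quotients, and logarithms of
vectors are taken coordinatewise, so $X$ is a commutative group with identity
$\one$. For $E,E'\subseteq X$, put $xE=\{xy\mid y\in E\}$,
$EE'=\{xy\mid x\in E,\ y\in E'\}$, and
\[
\cmp E=\{x\in X\mid x\le y\text{ for some }y\in E\}.
\]
For subsets of $X$, openness, closedness, and closure are relative to $X$.

A \textit{problem} is a nonempty, bounded, closed set $S\subseteq X$ that is
comprehensive, that is, $S=\cmp S$.\footnote{This is how I read ``compact
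relative to $\mathbb{R}^n_{++}$'' in \citet{NN}. Section~\ref{sec:con} covers
the narrower reading in which problems are the comprehensive hulls of compact
subsets of $X$.} The set $\mathcal{B}$ of problems is closed under finite unions
and under $S\mapsto aS$ for $a\in X$. It contains $\cmp K$ for every nonempty,
bounded, closed $K\subseteq X$.\footnote{To see that $\cmp K$ is closed, let
$x^k\le y^k\in K$ and $x^k\to x\in X$. A subsequence of $(y^k)$ converges to
some $y\ge x$. Then $y\in X$, and hence $y\in K$.}
A \textit{solution} $F$ selects a nonempty set $F(S)\subseteq S$ for each
$S\in\mathcal{B}$. In the following axioms, all sets range over $\mathcal{B}$.

\begin{description}
\item[Weak Arrow Axiom.] $F(S)\cap F(T)=F(S\cup T)\cap S\cap T$.

\item[Independence of Irrelevant Expansions (IIE).] If $S\subseteq S'$ and
$F(S')\subseteq S$, then $F(S)\subseteq F(S')$.

\item[Efficiency.] Let $x\in F(S)$ and $y\in S$. Then (a) $y\gg x$ does not
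hold, and (b) $y\ge x$ implies $y\in F(S)$.

\item[Scale Invariance.] $F(aS)=aF(S)$ for all $a\in X$.

\item[Continuity.] If $x^k\in F(S^k)$ for all $k$, $S^k\to S$ in the Hausdorff
metric, and $x^k\to x\in S$, then $x\in F(S)$.
\end{description}

The first axiom says that a point common to two problems is chosen in their
union if and only if it is chosen in each of them.

\section{Rationalizability}\label{sec:rat}

Say that a set $D\subseteq X$ \textit{rationalizes} $F$ if, for all
$S\in\mathcal{B}$ and $x\in S$,
\begin{equation}\label{eq:rep}
x\in F(S)\iff S\cap xD=\emptyset .
\end{equation}
Each solution supplies a natural candidate for $D$. Put
\[
B_a=\cmp\{\one,a\}
\qquad\text{and}\qquad
D_F=\{a\in X\mid \one\notin F(B_a)\}.
\]

\begin{lemma}\label{lem:rep}
A solution $F$ satisfies the \textit{weak Arrow axiom}, \textit{scale
invariance}, and \textit{continuity} if and only if some open set rationalizes
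it. In that case $D_F$ is such a set.
\end{lemma}

Neither \textit{efficiency} nor \textit{IIE} appears here. Formula
\eqref{eq:rep} is therefore already available when these two axioms are applied.

\section{The coarse Nash solutions}\label{sec:main}

An \textit{improving set} is an open set $A\subseteq\mathbb{R}^n$ such that
(i) $A$ contains every $z\gg\mathbf{0}$ and no $z\le\mathbf{0}$, and
(ii) $A+A\subseteq A$.

\begin{definition}
A solution $F$ is a \textit{coarse Nash solution} if there is an improving set
$A$ such that, for all $S\in\mathcal{B}$,
\begin{equation}\label{eq:def}
F(S)=\{x\in S\mid \log y-\log x\notin A\text{ for all }y\in S\}.
\end{equation}
\end{definition}

The map $\log\colon X\to\mathbb{R}^n$ is a homeomorphism that preserves order and
turns products into sums. Writing $A=\log D$, we see that a solution is a coarse
Nash solution exactly when it is rationalized by an open set $D$ such that
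\begin{equation}\label{eq:imp}
\text{(i) $D$ contains every $a\gg\one$ and no $a\le\one$;}
\qquad
\text{(ii) $DD\subseteq D$.}
\end{equation}

\begin{theorem}[Nakada and Nakamura, 2025, Theorem 1]\label{thm:main}
The solutions that satisfy the \textit{weak Arrow axiom}, \textit{IIE},
\textit{efficiency}, \textit{scale invariance}, and \textit{continuity} are
precisely the coarse Nash solutions.
\end{theorem}

In passing from the axioms to the improving set, the proof never uses clause (b)
of \textit{efficiency}. It therefore gives the following strengthening as well.

\begin{corollary}\label{cor:wpo}
Theorem~\ref{thm:main} remains true when \textit{efficiency} is replaced by its
clause (a), weak Pareto optimality.
\end{corollary}

A coarse Nash solution is by definition a solution, so its values are nonempty.
The next example shows that the verification of \textit{IIE} has to use this.

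\begin{example}\label{ex:empty}
Let $n=2$ and take the improving set $A=\{z\mid z_1>0\}$. The right-hand side of
\eqref{eq:def} is empty for $S'=\{x\in X\mid x_1+x_2\le 2\}$, on which $x_1$ has
no maximum. It is nonempty for $S=\cmp\{\one\}\subseteq S'$. Thus this $A$ does
not define a solution on $\mathcal{B}$, and the implication in \textit{IIE}
fails for the formula \eqref{eq:def}.
\end{example}

\section{Related literature}\label{sec:lit}

On finite sets, \citet{Sen} showed that contraction and expansion consistency,
the two halves of the \textit{weak Arrow axiom}, reduce choice to pairwise
choice. For the further conditions that yield quasi-transitivity, see
\citet{Sen}, \citet{Schwartz}, and the survey by \citet{Moulin}. Revealed
preference methods were developed for bargaining by \citet{PW} and, on
non-convex problems, by \citet{OZ}. Rescaling a problem so that the outcome under
study becomes $\one$ is the device of \citet{Nash}.

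The closest work is \citet{NN}, to whom the theorem and the concepts in it are
due. I keep their use of problems generated by two or three points, their
approximation of a problem by finitely generated ones, and their checks of
\textit{continuity} and the \textit{weak Arrow axiom}. The saving comes from
establishing \eqref{eq:rep} first. In terms of their Appendices B and C, it has
three parts.

First, there is no completeness step. They need completeness, obtained from
clause (b) of \textit{efficiency}, to identify ``$y$ is strictly preferred to
$x$'' with ``$x$ is rejected against $y$.'' Here only rejection is ever
considered.

Second, their proof of quasi-transitivity settles the status of each generator
of a three-point problem and then returns to a two-point problem. It applies the
\textit{weak Arrow axiom} three times, \textit{efficiency} twice, and
\textit{IIE} once. Step~2 of Appendix~\ref{app:thm} replaces it by
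\eqref{eq:rep} and one application of \textit{IIE}, with no cases.

Third, only one set is defined. There is no family of sets $A_x$ to be proved
equal, and no property has to be established once for a relation and again for a
set.

In the converse direction I supply one missing detail. To verify \textit{IIE},
\citet{NN} assert, appealing to property (ii), that an outcome improving on a
rejected one can be taken to be chosen. By Example~\ref{ex:empty}, this also
needs nonemptiness. In vector optimization such a statement is called the
domination property, and it is commonly proved by finding a maximal point in an
upper section of the feasible set; see \citet{Borwein} and \citet{Henig}. I
borrow that idea. The sections here need not be compact, so the maximal point is
obtained by applying $F$ itself to the comprehensive hull of the section.

\section{Concluding comments}\label{sec:con}

The proof gives each axiom a separate task. The \textit{weak Arrow axiom},
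\textit{scale invariance}, and \textit{continuity} produce an open rationalizing
set. Weak Pareto optimality puts every $a\gg\one$ in this set, and \textit{IIE}
makes it closed under products.

The proof also applies if the problems are only the sets $\cmp C$ with
$C\subseteq X$ nonempty and compact. Every problem it constructs is a finite
union, a rescaling, or a finitely generated problem, except for
$T=\cmp(S'\cap z\overline{D})$ in the last step. If $S'=\cmp C$, then
$T=\cmp(C\cap z\overline{D})$, because $D$ and $\overline{D}$ are upward closed
by (i) and \eqref{eq:closure} below. So $T$ also belongs to the smaller domain.

On that domain, moreover, every improving set defines a solution, by the
covering argument of \citet{Bergstrom} and \citet{Walker}. If \eqref{eq:rep}
rejected all of $\cmp C$, then, $D$ being upward closed, the open sets
$\{x\mid y\in xD\}$ with $y\in C$ would cover $C$. Among the indices of a finite
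subcover there would be a cycle whose successive quotients lie in $D$. Then
$\one\in D$ by (ii), contrary to (i).

\appendix
\section*{Appendix}

\section{Proof of Lemma~\ref{lem:rep}}

Let $F$ satisfy the three axioms, and put $D=D_F$. The Hausdorff distance
between $B_a$ and $B_b$ is at most $\|a-b\|$, since any $x\le a$ lies within
$\|a-b\|$ of the coordinatewise minimum of $x$ and $b$, and symmetrically.
Hence $X\setminus D$ is closed by \textit{continuity}.

By \textit{scale invariance}, it suffices to prove \eqref{eq:rep} for
$x=\one\in S$. Note that then $B_a\subseteq S$ for all $a\in S$. If
$\one\in F(S)$, the \textit{weak Arrow axiom} applied to $S$ and $B_a$ gives
$\one\in F(B_a)$ for all $a\in S$, that is, $S\cap D=\emptyset$. Conversely, let
$S\cap D=\emptyset$. Since $S$ is bounded, it has a finite $(1/k)$-net
$E^k\subseteq S$ for each $k$. The \textit{weak Arrow axiom}, applied finitely
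many times, shows that $\one$ is chosen in $S^k=\bigcup_{a\in E^k}B_a$. As
$E^k\subseteq S^k\subseteq S$, we have $S^k\to S$, and \textit{continuity} gives
$\one\in F(S)$.

For the if part, let an open set $D$ rationalize $F$. The \textit{weak Arrow
axiom} holds because $xD$ misses $S\cup T$ exactly when it misses both $S$ and
$T$. \textit{Scale invariance} holds because $aS\cap axD=a(S\cap xD)$. For
\textit{continuity}, take $x^k$, $S^k$, $x$, and $S$ as in the axiom. Every
$y\in S$ is a limit of points $y^k\in S^k$. Since $y^k/x^k\notin D$ and $D$ is
open, $y/x\notin D$. Thus $x\in F(S)$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{app:thm}

Let $F$ satisfy the five axioms. By Lemma~\ref{lem:rep}, $D=D_F$ is open and
satisfies \eqref{eq:rep}. It remains to check \eqref{eq:imp}.

\medskip
\textbf{Step 1}: $D$ satisfies (i).

If $a\gg\one$, then $\one\notin F(B_a)$ by clause (a) of \textit{efficiency}, so
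$a\in D$. If $a\le\one$, take any problem $S$ and any $x\in F(S)$. Then
$xa\in S$, so $a\notin D$ by \eqref{eq:rep}.

\medskip
\textbf{Step 2}: $D$ satisfies (ii).

Let $a,b\in D$ and $S'=B_{ab}\cup\cmp\{a\}$. By \eqref{eq:rep}, no $x\le a$ is
chosen in $S'$, because $xb\le ab$ lies in $S'$. Hence $F(S')\subseteq B_{ab}$,
and \textit{IIE} gives $F(B_{ab})\subseteq F(S')$. But $\one\notin F(S')$,
because $a\in S'\cap D$. So $\one\notin F(B_{ab})$, that is, $ab\in D$.

\medskip
Conversely, let $F$ be a solution rationalized by an open set $D$ satisfying
\eqref{eq:imp}. By Lemma~\ref{lem:rep}, only two axioms remain.

\begin{itemize}
\item \textit{Efficiency}: Clause (a) follows from (i). For (b), let $x\in F(S)$
and $x\le y\in S$. For every $d\in D$ we have $xd\notin S$, and hence
$yd\notin S$ by comprehensiveness. So $y\in F(S)$.

\item \textit{IIE}: The closure $\overline{D}$ contains $\one$ by (i), and
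\begin{equation}\label{eq:closure}
D\overline{D}\subseteq D .
\end{equation}
Indeed, if $d\in D$ and $c^k\to c\in X$ with $c^k\in D$, then
$dc=(dc/c^k)\,c^k\in DD\subseteq D$ for large $k$, since $D$ is open.

Let $F(S')\subseteq S\subseteq S'$ and $x\in S\setminus F(S')$. We show that
$x\notin F(S)$. Pick $z\in S'\cap xD$. The set $K=S'\cap z\overline{D}$ is
bounded and closed and contains $z$, so $T=\cmp K$ is a problem. Since
$F(T)\ne\emptyset$, clause (b) yields some $y\in F(T)\cap K$. By
\eqref{eq:closure}, $yD\subseteq zD$, so
\[
S'\cap yD\subseteq K\cap yD\subseteq T\cap yD=\emptyset .
\]
Hence $y\in F(S')\subseteq S$. Also
$y\in z\overline{D}\subseteq xD\overline{D}\subseteq xD$. Therefore
$x\notin F(S)$. \qed
\end{itemize}

\end{document}
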